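\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of the uniqueness of bound states]
{A short proof of the uniqueness of bound states to\\
$\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B05, 34B40, 35J61, 35Q51}

\begin{abstract}
Tang proved that, for $n\ge 3$ and $1<p<(n+2)/(n-2)$, the equation
$\Delta u-u+|u|^{p-1}u=0$ has exactly one radial solution in $H^1(\R^n)$ with a
given number of nodes, up to translation and reflection. We give a short
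elementary proof of this theorem, of its counterpart in a ball, and of the
classification of all radial solutions. When a suitable phase angle is taken as
the independent variable, the radial equation becomes a planar Hamiltonian
system whose Hamiltonian is convex in one unknown and concave in the other.
One monotonicity formula then compares any two solutions across all their nodes.
\end{abstract}

\maketitle

\section{Introduction}

Berestycki and Lions \cite{bl1,bl2} showed that, for a wide class of odd
nonlinearities $f$, the equation $\Delta u+f(u)=0$ has a positive solution and
infinitely many radial solutions in $H^1(\R^n)$. Their basic example, which
governs standing waves of the nonlinear Schr\"odinger and Klein--Gordon
equations \cite{st77}, is
\begin{equation}\label{pde}
\begin{cases}
\Delta u+f(u)=0\ \text{ in }\R^n,\quad u\in H^1(\R^n),\quad u\not\equiv 0,\\
f(u)=-u+|u|^{p-1}u,\quad 1<p<\frac{n+2}{n-2},\quad n\ge 3.
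\end{cases}
\end{equation}
As in \cite{tang}, we reserve the name \emph{ground state} for positive
solutions of \eqref{pde}, and \emph{bound state} for radial solutions that change
sign. The zeros in the variable $r=|x|$ are the \emph{nodes}.

\medskip
\noindent{\bf The Berestycki--Lions conjecture \cite{bl1,bl2}.}
{\it For suitable $f$, each number of nodes is realized by exactly one radial
solution.}
\medskip

For \eqref{pde} this is a question about the initial value problem
\begin{equation}\label{ode}
u''+\frac{n-1}{r}u'+f(u)=0,\qquad u(0)=\al>0,\quad u'(0)=0.
\end{equation}
Solutions of \eqref{pde} with any number of nodes were constructed by Jones and
K\"upper \cite{jk} and by McLeod, Troy and Weissler \cite{mtw}. Uniqueness of the
ground state is due to Coffman \cite{cof} for $n=p=3$, to McLeod and Serrin
\cite{ms} for a range of exponents, and to Kwong \cite{kw} in general. For bound
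states, Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{cgy} treated a class of
nonlinearities in low dimensions, Ao, Wei and Yao \cite{awy} treated nearly
critical exponents, and Cohen, Li and Schlag \cite{cls} gave a computer-assisted
proof for the first twenty bound states when $n=p=3$. The conjecture for
\eqref{pde} was settled by Tang \cite{tang}, whose two main theorems we reprove
here.

\begin{theorem}[Tang]\label{th1}
Let $n\ge3$, $1<p<(n+2)/(n-2)$, and let $k\ge1$ be an integer. Up to translation
and the reflection $u\mapsto-u$, problem \eqref{pde} has exactly one bound state
with $k$ nodes.

If $B\subset\R^n$ is a ball, then up to reflection the Dirichlet problem
\[
\Delta u-u+|u|^{p-1}u=0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
has exactly one radial solution with $k$ sign changes inside $B$.
\end{theorem}

The second theorem describes every solution of \eqref{ode}. Put
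\[
F(u)=\frac{|u|^{p+1}}{p+1}-\frac{u^2}{2},\qquad
\al_*=\Big(\frac{p+1}{2}\Big)^{\frac1{p-1}},\qquad
\al^*=\Big(\frac{2(p+1)}{n+2-(n-2)p}\Big)^{\frac1{p-1}}.
\]
Thus $F'=f$, $F(\al_*)=0$ and $1<\al_*<\al^*$. We say that $u$ \emph{oscillates
about} a constant $c$ if $u-c$ changes sign at arbitrarily large $r$.

\begin{theorem}[Tang]\label{th2}
There are numbers $\al^*<\al_0<\al_1<\cdots$, tending to infinity, with the
following properties. Here $u$ solves \eqref{ode}, and $u_k$ is the solution with
$\al=\al_k$.

{\rm(i)} Up to translation, $u_0$ is the only ground state of \eqref{pde}.

{\rm(ii)} For $k\ge1$, $u_k$ is the only solution of \eqref{ode} that is a bound
state with $k$ nodes. It has exactly one critical point between consecutive
nodes, and exactly one after the last node, beyond which $|u_k|$ decreases. All
its critical values satisfy $|u_k|>\al_*$, and
\begin{equation}\label{lim}
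\lim_{r\to\infty}\frac{u_k'(r)}{u_k(r)}=-1,\qquad
\limsup_{r\to\infty}|u_k(r)|e^{(1-\epsilon)r}<\infty\quad(0<\epsilon<1).
\end{equation}

{\rm(iii)} For $\al=1$ we have $u\equiv1$. For every other $\al<\al_0$ we have
$\inf u>0$, and $u$ oscillates about $1$.

{\rm(iv)} For $\al_k<\al<\al_{k+1}$, $k\ge0$, the solution $u$ has exactly $k+1$
zeros, and afterwards oscillates about $1$ or $-1$.
\end{theorem}

The proof in \cite{tang} locates the zeros of $\partial u/\partial\al$. It
carries the signs of several Wronskian-type functions from each critical point
of $u$ to the next, and it needs a separate integral estimate when $n=3$ and
$p<2$. The method has been adapted to the logarithmic nonlinearity by Liu, Sun
and Zou \cite{lsz}, and to sublinear equations and the plane by Zhang and Zhang
\cite{zz}. Badalucco \cite{bad} extended it to spherically symmetric manifolds,
reorganizing the inductive step and shortening the exceptional estimate. These
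arguments retain the induction over critical points.

Our proof uses no linearized equation, no induction, and no distinction of cases
in $n$ or $p$. We attach to each solution a phase $\theta$ and an energy $h$. As
long as $h>0$, the phase increases, and $t=\log r$ and $h$ satisfy
\[
\frac{dt}{d\theta}=K_h(t,h,\theta),\qquad
\frac{dh}{d\theta}=-K_t(t,h,\theta).
\]
The main observation is that $K$ is convex in $t$ and concave in $h$. For two
solutions, the product $(\wt t-t)(\wt h-h)$ is therefore monotone in $\theta$.
It tends to zero at the origin. For two bound states with the same number of
nodes it also tends to zero at infinity, so the two must coincide.

The tools are classical. The change of variables and the function $J$ in
Section~\ref{ssJ} come from the work of Kwong and Li \cite{kl} on positive
solutions; see also the generalized Pohozaev identities in \cite{yan,sw}. The
polar coordinates are built on Lyapunov's generalized trigonometric functions,
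as in \cite{dz}. Exchanging angle with time, and action with energy, is a device
of Arnold \cite{arn} and Levi \cite{levi}. The monotonicity formula for
convex--concave Hamiltonians goes back to Rockafellar \cite{roc}, and the
convexity of sums of exponentials is the basic fact of geometric programming.
Our existence argument follows the scheme of \cite{mtw}. What we contribute is
the combination of these tools that makes $K$ convex--concave
(Lemma~\ref{saddle}), and the comparison that follows from it. We do not treat
the further information on $\partial u/\partial\al$ obtained in \cite{tang}.

Besides elementary ODE theory, we use three standard facts, only to pass from
the partial differential equation to \eqref{ode}. Weak solutions are of class
$C^2$, since $p$ is subcritical. Radial functions in $H^1(\R^n)$ tend to zero at
infinity \cite{st77}. A positive solution of \eqref{pde} is radial about some
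point \cite{gnn}; this is needed only for Theorem~\ref{th2}\,(i).

Section~\ref{sbasic} collects the properties of a single solution and defines
its phase. Section~\ref{sred} reduces both theorems to two monotonicity
conditions, which are verified in Section~\ref{scomp}. The routine
differentiations are written out in the appendix.

\section{Basic properties of radial solutions}\label{sbasic}

Problem \eqref{ode} has a unique solution $u=u(r,\al)\in C^2[0,\infty)$, and
$(u,u')$ depends continuously on $\al$, uniformly on bounded intervals
\cite{blp}. By uniqueness, the zeros of $u$ are simple. We denote them by
$z_1(\al)<z_2(\al)<\cdots$, and their number by $\cN(\al)$. We say that $u$
\emph{decays} if $u(r)\to0$ as $r\to\infty$.

\subsection{Consequences of the energy identity}
The energy $E=u'^2/2+F(u)$ satisfies $E'=-(n-1)u'^2/r$. It is strictly decreasing
unless $u\equiv1$. Since $E\le F(\al)$, the functions $u$ and $u'$ are bounded on
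$[0,\infty)$, locally uniformly in $\al$, and $|u|\le\al$ if $\al\ge1$. Since
$E>0$ at a zero of $u$, we have $\cN(\al)=0$ for $\al\le\al_*$.

The following facts are well known. The arguments are those of \cite{ps},
\cite{poh} and \cite{blp}.

\begin{prop}\label{energy}
{\rm(i)} If $u$ decays, then it has finitely many zeros, and
\begin{equation}\label{decay}
u'/u\to-1,\qquad r^{-1}\log|u|\to-1\qquad\text{as }r\to\infty.
\end{equation}

{\rm(ii)} If $u$ decays, then $\al>\al^*$, and each component of
$\{r\ge0:u(r)\ne0\}$ contains exactly one critical point, at which $|u|>\al_*$.

{\rm(iii)} If $u\not\equiv1$ has finitely many zeros and does not decay, then
$\liminf_{r\to\infty}|u|>0$ and $u$ oscillates about $1$ or $-1$.
\end{prop}

\begin{proof}
(i) For large $r$ we have $|u|<1$, and so
\[
(r^{n-1}uu')'=r^{n-1}\big(u'^2+u^2-|u|^{p+1}\big)>0.
\]
If $uu'\ge0$ at such a point, then $u^2$ increases strictly from there on, which
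is impossible. Hence $\mu=-u'/u$ is defined and positive for large $r$, and
\[
\mu'=\mu^2-\frac{n-1}{r}\mu-1+|u|^{p-1}=(\mu+1)\big(\mu-1+o(1)\big).
\]
Fix $\epsilon\in(0,1)$ and consider $r$ so large that $|o(1)|<\epsilon/2$. If
$\mu\ge1+\epsilon$ at one such point, then $\mu'\ge(\mu^2-1)/2$ afterwards, and
$\mu$ blows up. If $\mu\le1-\epsilon$, then $\mu'\le-\epsilon/2$ afterwards, and
$\mu$ reaches zero. So $\mu\to1$, and \eqref{decay} follows.

(ii) By (i), $E$ decreases to $0$, so $E>0$. At a critical point we then have
$F(u)>0$, whence $|u|>\al_*$ and $uu''<0$. Thus every critical point is a strict
local maximum of $|u|$, and each component contains at most one. It contains at
least one, because $|u|$ attains its maximum there. Finally, Pohozaev's identity
\[
\big(2r^nE+(n-2)r^{n-1}uu'\big)'=2r^{n-1}u^2\big(|u/\al^*|^{p-1}-1\big)
\]
and \eqref{decay} show that the right side has integral zero over $(0,\infty)$.
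Hence $\al=\max|u|>\al^*$.

(iii) Suppose that $E>0$ everywhere. As in (ii), $u$ has at most one critical
point after its last zero, so it converges monotonically to a limit $\ell$. Since
$E$ converges, $u'\to0$, and then $f(\ell)=0$ by \eqref{ode}. Also
$F(\ell)=\lim E\ge0$. This forces $\ell=0$, contrary to the hypothesis.

Hence $F(u)\le E\le-\delta$ for large $r$ and some $\delta>0$, and $|u|$ stays in
a compact subset of $(0,\al_*)$. Replacing $u$ by $-u$ if necessary, assume that
$u$ is eventually positive. Then $\eta=r^{(n-1)/2}(u-1)$ solves
\[
\eta''+\Big(\frac{f(u)}{u-1}-\frac{(n-1)(n-3)}{4r^2}\Big)\eta=0.
\]
The function $f(s)/(s-1)$, with the value $p-1$ at $s=1$, is continuous and
positive for $s>0$. So the coefficient exceeds a positive constant for large $r$,
and $\eta$ oscillates by Sturm's comparison theorem.
\end{proof}

\subsection{Positivity of a Pohozaev-type function}\label{ssJ}
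Set
\begin{equation}\label{const}
a=\frac{n+2-(n-2)p}{p+3},\qquad \beta=\frac{2(n-1)}{p+3},\qquad
\gamma=\beta(\beta-a),\qquad m=\frac{p+1}{2}.
\end{equation}
Then
\begin{equation}\label{rel}
2\beta=n-2+a,\qquad (m-1)\beta=1-a,\qquad \beta-a=\frac{(n-2)p+n-4}{p+3}.
\end{equation}
Our assumptions on $n$ and $p$ give $0<a<1$, $\beta>a$, $\gamma>0$ and $m>1$.
Write $t=\log r$, let a dot stand for $d/dt=r\,d/dr$, and define
\[
w=r^\beta u,\qquad y=r^{\beta-a}(ru'+\beta u),\qquad
V(t)=\gamma e^{-2at}+e^{2(1-a)t}.
\]
By \eqref{A1}, equation \eqref{ode} becomes
\begin{equation}\label{sys}
\dot w=e^{at}y,\qquad \dot y=e^{at}\big(Vw-|w|^{p-1}w\big).
\end{equation}
The function
\[
J=\frac{y^2}{2}+\frac{|w|^{p+1}}{p+1}-\frac{Vw^2}{2}
\]
therefore satisfies $\dot J=-\dot Vw^2/2$. In terms of $r$,
\begin{equation}\label{Jp}
J'(r)=r^{n-3-a}\big[a\gamma-(1-a)r^2\big]u^2,\qquad J(0+)=0,
\end{equation}
where the limit holds because $J=O(r^{2(\beta-a)})$ near $0$. Let $r_0$ be the
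positive zero of the bracket. Since $n-1-a>0$, there is $r_1>r_0$, independent of
$\al$, such that
\begin{equation}\label{Jr1}
J'\le-u^2\qquad\text{for }r\ge r_1.
\end{equation}

\begin{prop}\label{Jpos}
{\rm(i)} There is $R=R(\al)\in(r_0,\infty]$ such that $J>0$ on $(0,R)$ and $J<0$
on $(R,\infty)$. All zeros of $u$ lie in $(0,R)$.

{\rm(ii)} $R=\infty$ if and only if $u$ decays. In every case $\cN(\al)<\infty$,
and $r^aJ\to0$ as $r\uparrow R$.

{\rm(iii)} Let $\cN(\bar\al)=j$. For $\al$ near $\bar\al$ we have
$j\le\cN(\al)\le j+1$, and $\cN(\al)=j$ if $u(\cdot,\bar\al)$ does not decay.
\end{prop}

\begin{proof}
(i) By \eqref{Jp}, $J$ increases strictly from $0$ on $(0,r_0]$ and decreases
strictly afterwards. At a zero of $u$ we have $J=y^2/2>0$.

(ii) If $u$ decays, then $J\to0$ exponentially by \eqref{decay}, so $R=\infty$.
Conversely, if $R=\infty$, then $\int_{r_1}^\infty u^2\,dr\le J(r_1)$ by
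\eqref{Jr1}. As $u$ and $u'$ are bounded, $u$ decays. The last two assertions
follow from Proposition~\ref{energy}\,(i) if $R=\infty$. If $R<\infty$, they hold
because the zeros are simple and lie in $[0,R]$, and $J(R)=0$.

(iii) Take $\bar r\ge r_1$ beyond all zeros of $u(\cdot,\bar\al)$. For $\al$ near
$\bar\al$, the solution $u=u(\cdot,\al)$ has exactly $j$ zeros in $(0,\bar r]$.
If $u(\cdot,\bar\al)$ does not decay, choose $\bar r>R(\bar\al)$. Then
$J(\bar r)<0$ for nearby $\al$, and $u$ has no further zeros.

If $u(\cdot,\bar\al)$ decays, let $D$ bound $|u'|$ for all $\al$ near $\bar\al$,
and choose $\bar r$ so large that $J(\bar r)<1/(3D)$ for $\al=\bar\al$, hence for
nearby $\al$. Suppose that $u$ has two zeros $z<\hat z$ beyond $\bar r$. At a
maximum of $|u|$ between them, $uf(u)=-uu''\ge0$, so $|u|\ge1$. By \eqref{Jr1},
\[
J(\hat z)\le J(\bar r)-\frac1D\int_z^{\hat z}u^2|u'|\,dr
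\le J(\bar r)-\frac{2}{3D}<0,
\]
which contradicts (i).
\end{proof}

\subsection{The phase}
Let $S=S(\theta)$ solve $S''+|S|^{p-1}S=0$, $S(0)=0$, $S'(0)=1$. Then
\begin{equation}\label{circle}
mS'^2+|S|^{p+1}=m.
\end{equation}
The point $(S,S')$ goes once around this closed curve in a period $2\varpi$, and
the zeros of $S$ are the multiples of $\varpi$. Every $(w,y)\ne(0,0)$ can be
written as
\begin{equation}\label{polar}
w=\rho S(\theta),\qquad y=\rho^mS'(\theta),
\end{equation}
with a unique $\rho>0$ and with $\theta$ unique modulo $2\varpi$. The Jacobian of
\eqref{polar} is $-m\rho^m\neq0$. Since $(w,y)$ never vanishes along a solution,
$\rho$ and $\theta$ can be taken to be $C^1$ functions of $r>0$. By
\eqref{circle} and \eqref{A2},
\begin{equation}\label{theta}
2J=\rho^{p+1}-VS^2\rho^2,\qquad
\dot\theta=e^{at}\rho^{m-1}\Big(1-\frac1m\,VS^2\rho^{1-p}\Big).
\end{equation}
Where $u\ne0$, the relation $(m-1)\beta=1-a$ gives
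\begin{equation}\label{cot}
\frac{S'(\theta)}{|S(\theta)|^m}=\frac{y}{|w|^m}=\frac{u'+\beta u/r}{|u|^m}.
\end{equation}
In particular,
\begin{equation}\label{start}
\frac{S'(\theta)}{|S(\theta)|^m}\sim\frac{\beta}{\al^{m-1}r}\to+\infty
\qquad\text{as }r\downarrow0.
\end{equation}
We may therefore normalize $\theta$ so that $\theta(0+)=0$. We call $\theta$ the
\emph{phase} of $u$.

\begin{prop}\label{phase}
{\rm(i)} We have $\theta'>0$ on $(0,R)$. The phase maps $(0,R)$ onto an interval
$(0,\Theta(\al))$, and $\theta(z_j)=j\varpi$. If $\cN(\al)=k$, then
\begin{equation}\label{count}
k\varpi<\Theta(\al)\le(k+1)\varpi,
\end{equation}
with equality if and only if $u$ decays.

{\rm(ii)} For each $j\ge1$, the zero $z_j(\al)$ exists for large $\al$, and
$z_j(\al)\to0$ as $\al\to\infty$.
\end{prop}

\begin{proof}
(i) Where $J>0$, \eqref{theta} gives $VS^2\rho^{1-p}<1$, and so
\begin{equation}\label{speed}
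\dot\theta>(1-1/m)\,r^a\rho^{m-1}>0.
\end{equation}
The zeros of $u$ all lie in $(0,R)$, and they are the points at which $\theta$ is
a multiple of $\varpi$. This proves $\theta(z_j)=j\varpi$ and \eqref{count}. If
$R<\infty$, then $u(R)\ne0$, so $S(\Theta)\ne0$. If $R=\infty$, then the right
side of \eqref{cot} tends to infinity in modulus by \eqref{decay}, so
$S(\Theta)=0$.

(ii) For $\al>1$ we have $|f(u)|\le\al^p$, hence $|u'|\le\al^pr/n$. So
$u\ge\al/2$ on $[0,r_\al]$, where $r_\al=\al^{1-m}$. For large $\al$, \eqref{Jp}
and \eqref{rel} yield
\[
J(r_\al)\ge c\,\al^2r_\al^{2(\beta-a)}=c\,\al^{(p+1)a},
\]
with $c>0$ independent of $\al$. Fix $\epsilon\in(0,r_0)$. Since $J$ increases on
$(0,r_0)$, we get $\rho^{p+1}\ge2J\to\infty$ uniformly on $[\epsilon/2,\epsilon]$
as $\al\to\infty$. By \eqref{speed}, $\theta(\epsilon)\to\infty$.
\end{proof}

\section{Reduction of Theorems \ref{th1} and \ref{th2} to two conditions}
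\label{sred}

For $0<\theta<\Theta(\al)$, let $r(\theta,\al)\in(0,R(\al))$ be the radius at
which $u(\cdot,\al)$ has phase $\theta$.

\begin{lemma}\label{red}
Theorems \ref{th1} and \ref{th2} follow if, whenever $0<\al<\wt\al$,

{\rm(a)} $\Theta(\al)<\Theta(\wt\al)$;

{\rm(b)} $r(\theta,\wt\al)<r(\theta,\al)$ for $0<\theta<\Theta(\al)$.
\end{lemma}

\begin{proof}
A radial solution of \eqref{pde} has $u(0)\ne0$, by uniqueness for the initial
value problem. After a reflection it is a decaying solution of \eqref{ode}.
Conversely, decaying solutions lie in $H^1(\R^n)$ by \eqref{decay}.

By Proposition~\ref{phase}\,(i), a decaying solution with $k$ zeros has
$\Theta(\al)=(k+1)\varpi$. By (a) there is at most one such solution.

For existence, note that $\cN$ is nondecreasing by (a) and \eqref{count}. It
vanishes on $(0,\al_*]$, and it is unbounded by Proposition~\ref{phase}\,(ii).
Hence
\[
\al_k=\inf\{\al>0:\cN(\al)\ge k+1\},\qquad k\ge0,
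\]
is positive and finite, with $\cN\le k$ to its left and $\cN\ge k+1$ to its
right. Proposition~\ref{Jpos}\,(iii) at $\bar\al=\al_k$ shows that
$u_k=u(\cdot,\al_k)$ decays and that $\cN(\al_k)=k$. This proves the first part
of Theorem~\ref{th1}.

The $\al_k$ are therefore strictly increasing, and they tend to infinity because
$\cN$ is finite and nondecreasing. Proposition~\ref{energy}\,(i),\,(ii) gives
$\al_0>\al^*$ and the remaining statements in Theorem~\ref{th2}\,(i),\,(ii). We
have $\cN=0$ on $(0,\al_0)$ and $\cN=k+1$ on $(\al_k,\al_{k+1})$. By the
uniqueness just proved, no solution with $\al$ in these intervals decays. So
Proposition~\ref{energy}\,(iii) gives Theorem~\ref{th2}\,(iii),\,(iv).

Finally, up to reflection, radial Dirichlet solutions with $k$ sign changes in a
ball of radius $L$ correspond to the roots of $z_{k+1}(\al)=L$. The function
$z_{k+1}(\al)=r((k+1)\varpi,\al)$ is defined exactly for $\al>\al_k$. It is
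continuous because zeros are simple, and it is strictly decreasing by (b). It
tends to $0$ as $\al\to\infty$ by Proposition~\ref{phase}\,(ii). It tends to
$\infty$ as $\al\downarrow\al_k$ by continuous dependence, since $u_k$ has only
$k$ zeros. So it takes each value $L>0$ exactly once.
\end{proof}

\section{Comparison of solutions at equal phase}\label{scomp}

\subsection{The phase as independent variable}
Introduce the action $I=\frac{m}{m+1}\rho^{m+1}$, so that $dI/d\rho=m\rho^m$, and
define
\begin{equation}\label{H}
\cH(t,I,\theta)=\tfrac12e^{at}\big(\rho^{p+1}-V(t)S(\theta)^2\rho^2\big).
\end{equation}
Along a solution put $h=r^aJ$. Then \eqref{theta} and $\dot J=-\dot Vw^2/2$ say
precisely that
\begin{equation}\label{ham}
h=\cH,\qquad \dot\theta=\cH_I,\qquad \dot h=\cH_t.
\end{equation}
For fixed $t$ and $\theta$, the function $\cH$ has the form
\[
\cH=A\,I^{2m/(m+1)}-B\,I^{2/(m+1)},\qquad A>0,\quad B\ge0.
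\]
The first exponent is greater than $1$ and the second lies in $(0,1)$. So
$\cH_{II}>0$, while $\cH\to0$ as $I\to0$ and $\cH\to\infty$ as $I\to\infty$. For
every $t\in\R$ and $h>0$, the equation $\cH(t,I,\theta)=h$ thus has a unique root
\[
I=K(t,h,\theta)>0,
\]
and $\cH_I>0$ at this root. By the implicit function theorem, $K$ is smooth in
$(t,h)$, with $K_h=1/\cH_I$ and $K_t=-\cH_t/\cH_I$.

On $(0,R)$ we have $h>0$ and $\dot\theta>0$. We may regard $t$ and $h$ as
functions of $\theta\in(0,\Theta)$, and \eqref{ham} becomes
\begin{equation}\label{new}
\frac{dt}{d\theta}=K_h(t,h,\theta),\qquad
\frac{dh}{d\theta}=-K_t(t,h,\theta).
\end{equation}
This system is regular at the zeros and at the critical points of $u$.

\subsection{The convexity lemma}

\begin{lemma}\label{saddle}
For all $t,\theta\in\R$ and $h>0$, we have $K_{hh}<0<K_{tt}$.
\end{lemma}

\begin{proof}
First, $K_{hh}=-\cH_{II}/\cH_I^3<0$. Next, divide $\cH=h$ by
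$\frac12e^{at}\rho^{p+1}$ to obtain
\[
2h\,e^{-at}\rho^{-(p+1)}+\gamma S^2e^{-2at}\rho^{-(p-1)}
+S^2e^{2(1-a)t}\rho^{-(p-1)}=1.
\]
Fix $h$ and $\theta$, and let $\lambda(t)=\log K(t,h,\theta)$. As $\rho$ is a
constant multiple of $e^{\lambda/(m+1)}$, this identity has the form
\[
T_1+T_2+T_3=1,\qquad T_j=C_je^{a_jt-b_j\lambda(t)},
\]
with constants $b_j>0$, $C_j\ge0$, $C_1>0$ and $a_1=-a\ne0$. Differentiating twice
gives
\[
\lambda_{tt}\sum_jb_jT_j=\sum_j(a_j-b_j\lambda_t)^2\,T_j.
\]
Hence $\lambda_{tt}\ge0$, and $\lambda_{tt}>0$ wherever $\lambda_t=0$. It follows
that $K_{tt}=K(\lambda_{tt}+\lambda_t^2)>0$.
\end{proof}

\subsection{Proof of conditions (a) and (b)}
Let $0<\al<\wt\al$, and mark with a tilde the quantities belonging to
$u(\cdot,\wt\al)$. For $0<\theta<\min\{\Theta,\wt\Theta\}$ set
\[
X(\theta)=t(\theta)-\wt t(\theta),\qquad Y(\theta)=\wt h(\theta)-h(\theta).
\]
Let $\overline{K}_{tt}$, $\overline{K}_{th}$, $\overline{K}_{hh}$ be the averages
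of the second derivatives of $K(\cdot,\cdot,\theta)$ over the segment from $(t,h)$
to $(\wt t,\wt h)$, which lies in $\R\times(0,\infty)$. By \eqref{new},
\[
\frac{dX}{d\theta}=\overline{K}_{th}X-\overline{K}_{hh}Y,\qquad
\frac{dY}{d\theta}=\overline{K}_{tt}X-\overline{K}_{th}Y.
\]
The mixed terms cancel in the derivative of the product, and Lemma~\ref{saddle}
gives
\begin{equation}\label{mono}
\frac{d}{d\theta}(XY)=\overline{K}_{tt}X^2-\overline{K}_{hh}Y^2\ge0,
\end{equation}
with strict inequality wherever $X\ne0$.

As $\theta\downarrow0$, both radii tend to $0$, and \eqref{start} gives
$\al^{m-1}r\sim\wt\al^{\,m-1}\wt r$. Hence
\[
X\to(m-1)\log(\wt\al/\al)>0,\qquad Y\to0.
\]
So $XY$ starts from $0$, increases strictly at first, and never decreases.
Neither factor can then vanish, and therefore
\begin{equation}\label{order}
X>0\quad\text{and}\quad Y>0\qquad\text{for }0<\theta<\min\{\Theta,\wt\Theta\}.
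\end{equation}
Thus (b) will follow from (a).

Suppose that (a) fails, that is, $\wt\Theta\le\Theta$, and let
$\theta\uparrow\wt\Theta$. By Proposition~\ref{Jpos}\,(ii), $0<Y<\wt h\to0$. Since
$XY$ is positive and nondecreasing, we must have
\begin{equation}\label{far}
\log(r/\wt r)=X\to\infty.
\end{equation}
As $\wt r$ increases with $\theta$, it follows that $r\to\infty$. Hence
$\Theta=\wt\Theta$ and $R=\infty$, so $u$ decays. By
Proposition~\ref{phase}\,(i), $\wt\Theta=\Theta$ is a multiple of $\varpi$, and
so $\wt u$ decays too. Now \eqref{cot} and \eqref{decay}, applied to each of the
two solutions, give
\[
(m-1)\,r\sim\log\frac{|S'(\theta)|}{|S(\theta)|^m}\sim(m-1)\,\wt r
\qquad\text{as }\theta\uparrow\wt\Theta.
\]
Thus $r/\wt r\to1$, contrary to \eqref{far}. This proves (a) and (b), and with
them Theorems~\ref{th1} and~\ref{th2}. \qed

\appendix
\section{Two differential identities}

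The first equation in \eqref{sys} is immediate from the definitions of $w$ and
$y$. For the second, \eqref{rel} gives $2\beta-a+1=n-1$ and $(p-1)\beta=2-2a$, so
that
\begin{align}
\dot y&=r^{\beta-a}\big[r^2u''+(2\beta-a+1)ru'+\beta(\beta-a)u\big]\notag\\
&=r^{\beta-a}\big[(\gamma+r^2)u-r^2|u|^{p-1}u\big]
=r^a\big(Vw-|w|^{p-1}w\big).\label{A1}
\end{align}

To find $\dot\theta$, we compute $my\dot w-w\dot y$ in two ways. When we
differentiate \eqref{polar}, the terms containing $\dot\rho$ cancel, and
\eqref{circle} gives
\[
my\dot w-w\dot y=\rho^{m+1}\big(mS'^2-SS''\big)\dot\theta=m\rho^{m+1}\dot\theta.
\]
On the other hand, by \eqref{sys} and \eqref{circle},
\[
my\dot w-w\dot y=e^{at}\big(my^2+|w|^{p+1}-Vw^2\big)
=e^{at}\big(m\rho^{p+1}-VS^2\rho^2\big).
\]
Since $p=2m-1$, we conclude that
\begin{equation}\label{A2}
\dot\theta=e^{at}\,\frac{m\rho^{p}-VS^2\rho}{m\rho^m}
=e^{at}\rho^{m-1}\Big(1-\frac1m\,VS^2\rho^{1-p}\Big).
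\end{equation}
The middle expression is $\cH_\rho/(m\rho^m)=\cH_I$, as used in \eqref{ham}.

\end{document}
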